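\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\pa}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A direct proof of inflexibility for\\ $2$-pseudoconcave $CR$ submanifolds%
\thanks{{\bf Key words:} inflexible $CR$ submanifolds, $CR$ deformations, weighted $L^2$ estimates.
{\bf Mathematics Subject Classification:} 32V30, 32V20, 32W10.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brinkschulte and Hill proved that small compactly supported deformations of a $2$-pseudoconcave $CR$ submanifold of type $(n,d)$ in $\C^{n+d}$ can again be embedded into $\C^{n+d}$. We give a self-contained proof. It rests on one weighted estimate for test forms, obtained by integration by parts and the Fourier transform, and on an orthogonal projection. It needs no integral formulas, boundary conditions or duality. It also works with $\C^{n+d}$ replaced by a Stein manifold, as Brinkschulte and Hill conjectured.
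\end{abstract}

\section{Introduction}

Brinkschulte and Hill \cite{BH1} call a $CR$ submanifold {\it flexible} if its global embeddability can be destroyed by deforming its $CR$ structure slightly on a compact set, and {\it inflexible} otherwise. The classical flexible examples are hypersurfaces in $\C^2$: the sphere, by Rossi \cite{R}, and the Heisenberg group, by Nirenberg \cite{Ni}.

In arbitrary codimension, the natural hypothesis for positive results is pseudoconcavity in the sense of Hill and Nacinovich \cite{HN}. For compact pseudoconcave manifolds, stability theorems for embeddings were obtained, under various further assumptions, by Polyakov \cite{P}, Laurent-Thi\'ebaut \cite{L1}, and Brinkschulte, Hill and Nacinovich \cite{BHN}.

In Euclidean space, Brinkschulte and Hill showed that $2$-pseudoconcavity implies inflexibility, first for quadrics \cite{BH1} and then in general \cite[Theorem 1.1]{BH2}. Our purpose is to give a simpler proof of the general theorem, which is the case $X=\C^{n+d}$ of the following.

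\begin{theorem}\label{main}
Let $X$ be a Stein manifold of dimension $n+d$, and let $M\subset X$ be a $2$-pseudoconcave $CR$ submanifold of type $(n,d)$. For every compactly supported $CR$ deformation $(M_a)_{|a|<a_o}$ of $M$ there are $a_1>0$ and a compact set $K_0\subset M$ with the following property. For every smooth $CR$ function $f$ on $M$ there are smooth $CR$ functions $f_a$ on $M_a$, $|a|<a_1$, such that
$$f_a=f\ \text{ on } M\setminus K_0,\qquad \lim_{a\to0}\|f_a-f\|_{\mathcal C^\ell(K_0)}=0\quad\text{for all }\ell\in\N .$$
Moreover, $M_a$ has a $CR$ embedding into $X$ for all sufficiently small $a$.
\end{theorem}

\begin{corollary}\label{cor}
Every $2$-pseudoconcave $CR$ submanifold of type $(n,d)$ in $\C^{n+d}$, or in a Stein manifold of dimension $n+d$, is inflexible.
\end{corollary}

{\it Remark.} The Stein case was conjectured in \cite{BH2}. Submanifolds are understood to be closed subsets of $X$. This convention is implicit in \cite{BH2}, and section 4 shows that the theorem is false without it.

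\medskip
The proof in \cite{BH2} quotes two substantial results. One is the $L^2$ solvability theorem of Laurent-Thi\'ebaut and Shaw \cite{LS} on the intersection of $M$ with a ball, which is proved by integral formulas. The other is the subelliptic estimate of \cite{FK} and \cite{HN}, whose proof must be inspected to see that it is uniform in $a$. A compactness argument then passes from $M$ to $M_a$, and a duality argument passes from the top degrees to degree $(0,1)$.

We quote neither result and need neither argument. We prove a single interior estimate with weight $e^{2t|z|^2}$, directly on $M_a$ (Proposition \ref{local}). The weight adds almost no work, because it changes the Levi form only by a positive term. An interior estimate does not usually suffice for solving an equation. Here it does, since $t$ can be varied: the weighted distance from a closed form to the exact forms must vanish or grow exponentially in $t$, and for our forms it is bounded. This short argument (Proposition \ref{solve}) takes the place of \cite{LS}.

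Several ingredients are borrowed. The reduction to a $\opa$-equation on $M_a$ is that of \cite{BH1,BH2}. The identity (\ref{identity}) goes back to \cite{H1}. For quadrics it is used in \cite{BH1} with the weight $e^{|z|^2}$, a partial Fourier transform, and a choice of indices like ours; compare also Naruki \cite{Na}. Localizing a $\frac12$-estimate in the cotangent bundle is the method of H\"ormander \cite{H2}. The form (\ref{theta}) is familiar from the semiclassical analysis of $CR$ line bundles \cite{Hs,HY}. Controlling supports by large weights is due to Andreotti and Vesentini \cite{AV}, and minimal norms are followed along a family of weights, for another purpose, in \cite{BL}. For solvability with compact support on locally embeddable $CR$ manifolds, see \cite{L2}.

\section{Definitions}

A $CR$ structure of type $(n,d)$, $n,d\geq1$, on a smooth manifold $M$ of dimension $m=2n+d$ is a subbundle $T^{0,1}M\subset\C TM$ of rank $n$ which meets its conjugate $T^{1,0}M$ only in the zero section, and whose sections are closed under brackets. An embedding $F$ of $M$ into a complex manifold $X$ is a {\it $CR$ embedding} if $F_*T^{0,1}M=T^{0,1}X\cap\C TF(M)$. A {\it $CR$ submanifold} is the image of a proper $CR$ embedding. A real submanifold of dimension $2n+d$ in a complex manifold of dimension $n+d$ has type $(n,d)$ exactly when it is {\it generic}, that is, when its tangent spaces span those of $X$ over $\C$.

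Let $H^o_pM$ be the space of real covectors at $p$ that annihilate $T^{0,1}_pM$. The {\it Levi form} of $\eta\in H^o_pM$ is the Hermitian form
$$(L,L')\longmapsto -i\,\eta([L,\ol{L'}])$$
on $T_p^{1,0}M$, computed with any extensions of $L,L'$ to sections. We call $M$ {\it $2$-pseudoconcave} if this form has at least two eigenvalues of each sign for all $p$ and all $\eta\neq0$.

A {\it compactly supported $CR$ deformation} of $M$ is a smooth family $(M_a)_{|a|<a_o}$ of $CR$ structures of type $(n,d)$ on the manifold $M$, with $M_0=M$, all of which agree outside one compact set $K$. A $CR$ submanifold $M\subset X$ is {\it flexible} if for some such family no $M_a$ with small $a\neq0$ has a $CR$ embedding into $X$. Otherwise it is {\it inflexible}.

A $(0,q)$-form on $M_a$ is a section of $\bigwedge^q(T^{0,1}M_a)^*$. On functions and $(0,1)$-forms the tangential Cauchy--Riemann operator is given by
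$$\opa_av(\ol L)=\ol Lv,\qquad
\opa_ag(\ol L,\ol{L'})=\ol L\,g(\ol{L'})-\ol{L'}g(\ol L)-g([\ol L,\ol{L'}]),$$
so that $\opa_a\opa_av=0$. We write $\D(U)$ for the smooth functions with compact support in $U$.

\section{Proofs}

We look for $f_a$ in the form $f-v_a$, where $v_a$ is a small, compactly supported solution of $\opa_av_a=\opa_af$. We first prove the estimate, and then deduce from it the existence and the regularity of $v_a$.

A Stein manifold is a closed complex submanifold of some $\C^N$ \cite[Chapter 2]{F}, so we may regard $M$ as a closed subset of $\C^N$. Choose $R$ so large that $\varphi=|z|^2-R^2$ is negative on $K$, and put
$$K_0=M\cap\{\varphi\leq0\},\qquad \Omega=M\cap\{\varphi<2\}.$$
Both $K_0$ and $\ol\Omega$ are compact. Fix a Riemannian metric on $M$. It gives a density $dV$ and Hermitian metrics on the bundles $T^{0,1}M_a$. For functions and forms we set
$$\|g\|_t^2=\int_\Omega|g|^2e^{2t\varphi}\,dV,$$
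and we let $\vartheta_{a,t}$ be the formal adjoint of $\opa_a$ for these norms. {\it Constants $C$ never depend on $t\geq1$ or on the small parameter $a$.}

We begin by working near a point $p\in M$, in coordinates $x\in\R^m$ centered at $p$. The symbols $\|\cdot\|$, $(\cdot,\cdot)$ and ${}^*$ refer to $L^2(\R^m,dx)$. Call an operator {\it admissible} if it has the form
$$P=tA_0+\sum_{\mu=1}^mA_\mu\,\frac1i\frac{\pa}{\pa x_\mu}+B,$$
where the scalar or matrix coefficients are smooth in $(x,a)$, independent of $t$, and zero for $x$ outside a fixed compact set. Its symbol, frozen at $x=0$ and $a=0$, is
$$\sigma_P(\xi,t)=tA_0(0,0)+\sum_\mu\xi_\mu A_\mu(0,0).$$
The adjoint $P^*$ is admissible, with symbol $\sigma_P^*$. The commutator of two scalar admissible operators is admissible.

A function $\psi(\xi)$ acts as a Fourier multiplier, which we denote by the same letter. In particular we use $\Lambda=(t^2+|\xi|^2)^{1/2}$. We need the following standard commutator bound.

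\begin{lemma}\label{comm}
Let $s\geq0$ and $|\nabla_\xi\psi|\leq A\Lambda^{s-1}$. If $b\in\D(\R^m)$ and $P$ is admissible, then
$$\|[\psi,b]w\|\leq CA\|\Lambda^{s-1}w\|,\qquad \|[\psi,P]w\|\leq CA\|\Lambda^{s}w\|$$
for all $w\in H^s(\R^m)$, with $C$ independent of $\psi$.
\end{lemma}

{\it Proof.} The Fourier transform of $[\psi,b]w$ is
$$(2\pi)^{-m}\int\big(\psi(\xi)-\psi(\xi')\big)\,\hat b(\xi-\xi')\,\hat w(\xi')\,d\xi'.$$
Since $\Lambda(\xi)/\Lambda(\xi')\leq1+|\xi-\xi'|$ for all $\xi,\xi'$, the mean value theorem gives
$$|\psi(\xi)-\psi(\xi')|\leq A(1+|\xi-\xi'|)^{1+|s-1|}\Lambda(\xi')^{s-1}.$$
As $\hat b$ decreases rapidly, Young's inequality yields the first bound. The second follows by applying the first to the coefficients of $P$. \hfill$\square$

\medskip
Choose an orthonormal frame $\ol L_1,\dots,\ol L_n$ of $T^{0,1}M_a$ near $p$, depending smoothly on $a$, and put
$$D_j=e^{t\varphi}\,\ol L_j\,e^{-t\varphi}=\ol L_j-t(\ol L_j\varphi),\qquad 1\leq j\leq n.$$
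We cut off the coefficients outside a neighborhood of $0$, so that the $D_j$ become admissible. To treat functions and $(0,1)$-forms together, we also set $D_0=0$. For $u=(u_0,\dots,u_n)$ in the Schwartz class, define
$$Q(u)=\sum_{0\leq j<k\leq n}\|D_ju_k-D_ku_j\|^2+\Big\|\sum_jD_j^*u_j\Big\|^2+\|u\|^2 .$$

\begin{proposition}\label{local}
There is a neighborhood $U$ of $p$ such that
$$\|\Lambda^{1/2}u\|^2\leq C\,Q(u)$$
for all $u\in\D(U)^{n+1}$, all $t\geq1$ and all sufficiently small $a$.
\end{proposition}

{\it Proof.} Expand the squares in $Q$ and integrate the mixed terms by parts. With
$$E_k(w)=\|D_k^*w\|^2+\sum_{j:\,j\neq k}\|D_jw\|^2,$$
this gives
\begin{equation}\label{identity}
Q(u)=\sum_kE_k(u_k)-\sum_{j\neq k}\big([D_j^*,D_k]u_j,u_k\big)+\|u\|^2 .
\end{equation}

{\it Step 1: one direction.} Let $S$ be the compact hemisphere $|\xi|^2+\tau^2=1$, $\tau\geq0$, and fix $\rho=(\xi,\tau)\in S$. We claim that there is an admissible matrix operator $P$ such that $\sigma_P(\rho)$ is positive definite and
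\begin{equation}\label{P}
\re(Pu,u)\leq C\,Q(u)\qquad\text{for all Schwartz }u .
\end{equation}

Let $\Theta_{jk}$, $1\leq j,k\leq n$, be the symbol of $[D_j^*,D_k]$ at $\rho$. The matrix $\Theta$ is Hermitian. Applying the same constant unitary matrix to $(\ol L_1,\dots,\ol L_n)$ and $(u_1,\dots,u_n)$ does not change $Q$, so we may assume that $\Theta$ is diagonal, with $\Theta_{11}\geq\dots\geq\Theta_{nn}$. It then suffices to find scalar admissible operators $P_0,\dots,P_n$ with
\begin{equation}\label{Pk}
\sigma_{P_k}(\rho)>0,\qquad \re(P_kw,w)\leq E_k(w)+C\|w\|^2 .
\end{equation}
Indeed, the operator $(Pu)_k=P_ku_k-\sum_{j:\,j\neq k}[D_j^*,D_k]u_j$ then satisfies (\ref{P}) by (\ref{identity}), and $\sigma_P(\rho)$ is diagonal with positive entries.

Suppose first that $c=\sigma_{D_j}(\rho)\neq0$ for some $j$. Take $P_k=\bar cD_j$ for every $k$. Then (\ref{Pk}) holds, because $E_k(w)$ contains either $\|D_jw\|^2$ or $\|D_j^*w\|^2$, so that $|(D_jw,w)|\leq E_k(w)^{1/2}\|w\|$.

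Suppose now that $\sigma_{D_j}(\rho)=0$ for all $j$. We compute $\Theta$, which involves only the embedded structure $a=0$. Let $\gamma$ be the restriction to $M$ of the real form $i(\opa-\pa)\varphi$, and put $\nabla_V=V+it\gamma(V)$ for complex vector fields $V$. Near $p$ we have $D_k=\nabla_{\ol L_k}$, and $D_j^*$ differs from $-\nabla_{L_j}$ by a function independent of $t$. Moreover
$$[\nabla_V,\nabla_W]=\nabla_{[V,W]}+it\,d\gamma(V,W),\qquad d\gamma=2i\,\pa\opa\varphi .$$
The symbol of $\nabla_V$ at $\rho$ is $i\eta(V)$, where $\eta=\xi+\tau\gamma_p$. Thus our assumption says that $\eta\in H_p^oM$, and
\begin{equation}\label{theta}
\Theta_{jk}=-i\,\eta([L_j,\ol L_k])+2\tau\,\pa\opa\varphi(L_j,\ol L_k).
\end{equation}
If $\eta\neq0$, the first term has two positive eigenvalues by $2$-pseudoconcavity, and the second is positive semidefinite. If $\eta=0$, then $\tau>0$ and $\Theta$ is positive definite. In both cases $\Theta_{11},\Theta_{22}>0$. Given $k$, choose $r\in\{1,2\}$ with $r\neq k$, and take $P_k=[D_r^*,D_r]$. Then
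$$(P_kw,w)=\|D_rw\|^2-\|D_r^*w\|^2\leq E_k(w),$$
and the claim is proved.

\smallskip
{\it Step 2: all directions.} By compactness of $S$ there are finitely many operators $P^\nu$ satisfying (\ref{P}), with symbols $\sigma^\nu$, smooth real functions $\psi_\nu$ on $S$ with $\sum\psi_\nu^2=1$, and $\kappa>0$, such that the Hermitian part of $\sigma^\nu$ is at least $\kappa$ on the support of $\psi_\nu$. Extend the $\psi_\nu$ to functions of $(\xi,t)$ homogeneous of degree $0$. By Plancherel's theorem,
\begin{equation}\label{lower}
\kappa\|\Lambda^{1/2}u\|^2\leq\sum_\nu\re(\sigma^\nu u,\psi_\nu^2u).
\end{equation}
By Lemma \ref{comm} with $s=0$, the commutators of $\psi_\nu$ with $P^\nu$, $D_j$ and $D_j^*$ are uniformly bounded on $L^2$. Hence
\begin{equation}\label{upper}
\re(P^\nu u,\psi_\nu^2u)\leq C\,Q(\psi_\nu u)+C\|u\|^2\leq C\,Q(u).
\end{equation}

It remains to compare $P^\nu$ with $\sigma^\nu$. Let $\varepsilon>0$. If $U$ and $a$ are small enough, then for $u$ supported in $U$
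$$(P^\nu-\sigma^\nu)u=t\,b_0u+\sum_{\mu=1}^m\frac1i\frac{\pa}{\pa x_\mu}(b_\mu u)+O(|u|),\qquad |b_0|,\dots,|b_m|\leq\varepsilon .$$
Here $b_\mu$ is $A_\mu-A_\mu(0,0)$ times a cut-off function equal to $1$ on $U$, and the $A_\mu$ are the coefficients of $P^\nu$. Since $t,|\xi_\mu|\leq\Lambda$, it follows that
$$\big|\big((P^\nu-\sigma^\nu)u,\psi_\nu^2u\big)\big|\leq\sum_{\mu=0}^m\|\Lambda^{1/2}(b_\mu u)\|\,\|\Lambda^{1/2}u\|+C\|u\|^2 .$$
By Lemma \ref{comm} with $s=\frac12$ we have $\|\Lambda^{1/2}(b_\mu u)\|\leq\varepsilon\|\Lambda^{1/2}u\|+C_\varepsilon\|u\|$. Together with (\ref{lower}) and (\ref{upper}), this gives
$$\kappa\|\Lambda^{1/2}u\|^2\leq C\,Q(u)+C\varepsilon\|\Lambda^{1/2}u\|^2+C_\varepsilon\|u\|\,\|\Lambda^{1/2}u\|,$$
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ with $C\varepsilon\leq\kappa/2$. Since $\|u\|^2\leq Q(u)$, the proposition follows. \hfill$\square$

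\medskip
Cover $\ol\Omega$ by finitely many such neighborhoods $U$, each so small that the $D_j$ were not altered on it, and fix a subordinate partition of unity. Choose $a_1>0$ so that Proposition \ref{local} holds in all of them for $|a|\leq a_1$. From now on $|a|<a_1$.

\begin{proposition}\label{global}
There is $t_0$ such that for $t\geq t_0$
\begin{align}
t\|v\|_t^2&\leq C\|\opa_av\|_t^2,\label{est0}\\
t\|g\|_t^2&\leq C\big(\|\opa_ag\|_t^2+\|\vartheta_{a,t}g\|_t^2\big).\label{est1}
\end{align}
Here $v$ is any $L^2$ function and $g$ any $L^2$ form of degree $(0,1)$, with compact support in $\Omega$, such that $\opa_av$, $\opa_ag$ and $\vartheta_{a,t}g$ are in $L^2$.
\end{proposition}

{\it Proof.} By Friedrichs' lemma on mollifiers, such $v$ and $g$ are limits in the graph norms of smooth ones with compact support in $\Omega$. So we may assume that they are smooth.

If they are supported in one $U$, put $u=e^{t\varphi}(v,g(\ol L_1),\dots,g(\ol L_n))$. For $j,k\geq1$ we have $e^{t\varphi}\,\opa_av(\ol L_k)=D_ku_0$ and, uniformly in $t$ and $a$,
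\begin{align*}
e^{t\varphi}\,\opa_ag(\ol L_j,\ol L_k)&=D_ju_k-D_ku_j+O(|u|),\\
e^{t\varphi}\,\vartheta_{a,t}g&=\textstyle\sum_jD_j^*u_j+O(|u|).
\end{align*}
As $\Lambda\geq t$, Proposition \ref{local} gives
$$t\big(\|v\|_t^2+\|g\|_t^2\big)\leq C\big(\|\opa_av\|_t^2+\|\opa_ag\|_t^2+\|\vartheta_{a,t}g\|_t^2+\|v\|_t^2+\|g\|_t^2\big).$$
The commutators of $\opa_a$ and $\vartheta_{a,t}$ with a smooth function have order zero and do not depend on $t$. Hence the partition of unity extends this inequality to all compact supports in $\Omega$. For large $t$ the last two terms are absorbed on the left. Now take $g=0$ or $v=0$. \hfill$\square$

\begin{proposition}\label{solve}
Let $\alpha$ be a smooth $(0,1)$-form on $M_a$ with $\opa_a\alpha=0$ and support in $K$. Then there is $v\in L^2(M)$, supported in $K_0$, with $\opa_av=\alpha$ and $\|v\|_0\leq C\|\alpha\|_0$.
\end{proposition}

{\it Proof.} Let $\mathcal E$ be the closure of $\opa_a\D(\Omega)$ in $L^2_{0,1}(\Omega)$. It is the same for all the norms $\|\cdot\|_t$, since they are equivalent. Let $g_t$ be the element of $\alpha+\mathcal E$ of least norm $\|\cdot\|_t$, and put $\delta(t)=\|g_t\|_t^2$. Since $\varphi\leq0$ on the support of $\alpha$,
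\begin{equation}\label{bounded}
\delta(t)\leq\|\alpha\|_t^2\leq\|\alpha\|_0^2 .
\end{equation}

In the sense of distributions on $\Omega$ we have $\opa_ag_t=0$, because $g_t\in\alpha+\mathcal E$, and $\vartheta_{a,t}g_t=0$, because $g_t$ is orthogonal to $\mathcal E$. Fix $\chi\in\D(\Omega)$ with $\chi=1$ where $\varphi\leq1$. Then (\ref{est1}), applied to $\chi g_t$, gives
$$t\|\chi g_t\|_t^2\leq C\delta(t).$$
So most of the mass of $g_t$ lies where $\varphi>1$, and lowering $t$ reduces it by a definite factor. Precisely, for all large $t$,
$$\delta(t-1)\leq\|g_t\|_{t-1}^2=\|e^{-\varphi}g_t\|_t^2\leq e^{2R^2}\|\chi g_t\|_t^2+e^{-2}\delta(t)\leq\tfrac12\,\delta(t).$$
Iterating and using (\ref{bounded}), we get $\delta(t)\leq2^{-k}\delta(t+k)\leq2^{-k}\|\alpha\|_0^2$ for every $k\in\N$. Hence $\delta(t)=0$, that is, $\alpha\in\mathcal E$.

Choose $v_k\in\D(\Omega)$ with $\opa_av_k\to\alpha$ in $L^2$. By (\ref{est0}), the $v_k$ converge in $L^2(M)$ to a function $v$. It vanishes outside $\Omega$, solves $\opa_av=\alpha$ on $M$, and satisfies
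$$t\|v\|_t^2\leq C\|\alpha\|_t^2\leq C\|\alpha\|_0^2\qquad\text{for all }t\geq t_0 .$$
Taking $t=t_0$ gives the bound on $\|v\|_0$. Letting $t\to\infty$ shows that $v=0$ where $\varphi>0$. \hfill$\square$

\medskip
Regularity follows from Proposition \ref{local} in the usual way. We include the argument to show that it is uniform in $a$. Sobolev norms are defined by the charts, frames and partition of unity fixed above.

\begin{proposition}\label{regular}
The function $v$ of Proposition \ref{solve} is smooth, and $\|v\|_{H^k}\leq C_k\|\alpha\|_{H^k}$ for every $k\in\N$, with $C_k$ independent of $a$.
\end{proposition}

{\it Proof.} By induction and Sobolev's embedding theorem, it suffices to show that $v\in H^s$, $s\geq0$, implies
\begin{equation}\label{gain}
\|v\|_{H^{s+1/2}}\leq C_s\big(\|\alpha\|_{H^s}+\|v\|_{H^s}\big).
\end{equation}
Take $t=1$. Let $w$ be the product of $v$ with a member of the partition of unity, and fix $\zeta\in\D(U)$ equal to $1$ on the support of that member. Put $\psi=\Lambda^se^{-\varepsilon|\xi|^2}$. Lemma \ref{comm} applies to $\psi$ and $\Lambda^{1/2}\psi$, with exponents $s$ and $s+\frac12$, uniformly for $0<\varepsilon\leq1$. We have
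\begin{align*}
\Lambda^{1/2}\psi w&=\Lambda^{1/2}\zeta\psi w+[\Lambda^{1/2}\psi,\zeta]w-[\Lambda^{1/2},\zeta]\psi w,\\
D_j\zeta\psi w&=\zeta\psi D_jw+\zeta[D_j,\psi]w+(\ol L_j\zeta)\psi w .
\end{align*}
Thus Proposition \ref{local}, applied to $u=(\zeta\psi w,0,\dots,0)$, gives
$$\|\Lambda^{1/2}\psi w\|\leq C_s\Big(\sum_j\|\Lambda^sD_jw\|+\|\Lambda^sw\|\Big)\leq C_s'\big(\|\alpha\|_{H^s}+\|v\|_{H^s}\big).$$
Letting $\varepsilon\to0$ and summing over the partition of unity proves (\ref{gain}). \hfill$\square$

\medskip
{\it Proof of Theorem \ref{main}.} Let $f$ be a smooth $CR$ function on $M$. The form $\opa_af$ is $\opa_a$-closed and supported in $K$, and it tends to $0$ with all derivatives as $a\to0$. Propositions \ref{solve} and \ref{regular} give a smooth solution of $\opa_av_a=\opa_af$ which is supported in $K_0$ and tends to $0$ in every $H^k$, hence in every $\mathcal C^\ell$. So $f_a=f-v_a$ has the required properties.

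Applied to the coordinate functions of $\C^N$, this produces $CR$ maps $F_a:M_a\to\C^N$ which equal the inclusion outside $K_0$ and converge to it in $\mathcal C^1(K_0)$. If $X=\C^{n+d}$, we take $N=n+d$, and $F_a$ maps into $X$. In general, the Docquier--Grauert theorem \cite[Chapter 3]{F} says that the closed complex submanifold $X\subset\C^N$ is a holomorphic retract of one of its neighborhoods. For small $a$ we compose $F_a$ with the retraction, which preserves the properties just listed.

Embeddings form an open set in the strong $\mathcal C^1$ topology \cite[Chapter 2]{Hi}, and genericity is an open condition on the differential. Hence, for small $a$, the map $F_a:M\to X$ is a proper embedding with generic image. The bundle $T^{0,1}X\cap\C TF_a(M)$ therefore has rank $n$. It contains $(F_a)_*T^{0,1}M_a$, so the two are equal, and $F_a$ is a $CR$ embedding. This proves the theorem and Corollary \ref{cor}. \hfill$\square$

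\section{An example}

We show that Theorem \ref{main} requires $M$ to be closed. Let
$$\Sigma=\{(z,w)\in\C^4\times\C\mid \operatorname{Im}w=|z_1|^2+|z_2|^2-|z_3|^2-|z_4|^2\},$$
with coordinates $(z,\re w)$, and let $M=\Sigma\setminus\{0\}$. Both are $2$-pseudoconcave. Take a real $\chi\in\D(\Sigma)$ equal to $1$ near $0$, and let $\Phi_a$ be the flow of $\chi\,\pa/\pa(\re w)$. For small $a$, the map $\Phi_a$ is the $CR$ translation $w\mapsto w+a$ on a fixed neighborhood of $0$, and it is the identity outside the support of $\chi$. Pulling back the $CR$ structure of $\Sigma$ by $\Phi_a$ therefore defines a compactly supported $CR$ deformation $M_a$ of $M$.

Suppose that a smooth $CR$ function $f_a$ on $M_a$ agrees with $f=w$ outside a compact subset of $M$. Then $f_a\circ\Phi_a^{-1}-w$ extends to a compactly supported $CR$ function on $\Sigma$ which equals $-a$ near $\Phi_a(0)$. By (\ref{est0}), applied to the constant deformation of $\Sigma$ with $R$ large, this function vanishes. Hence $a=0$.

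\end{document}
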